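\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{On the exact domain of existence of ARCH($\infty$) and FIGARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necessary and sufficient condition is given for an ARCH($\infty$) equation with positive intercept and essentially decreasing coefficients to have a stationary solution, under a weak summability and moment assumption. It settles the existence of FIGARCH processes for every memory parameter $d$ and every innovation law. If the squared innovation is not constant, the FIGARCH($0,d,0$) process exists if and only if $d>d_c$, where $d_c<1/2$. The threshold is positive whenever the innovation has a moment of order larger than two, and it is computed explicitly when the squared innovation is close to one.
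\end{abstract}

\section{Introduction}

Thirty years after \citet{BBM} proposed the FIGARCH model, the set of parameters for which it defines a stationary process has not been identified. The model belongs to the family of ARCH($\infty$) equations
\begin{equation}\label{eq:arch}
X_n=\sigma_nz_n\;,\qquad \sigma_n^2=a_0+\sum_{j=1}^\infty a_jX_{n-j}^2\;,\qquad n\in\mathbb Z\;,
\end{equation}
where $\{z_n\}$ is i.i.d., $a_0>0$ and $a_j\ge0$. Write
\[
A_p=\sum_{j=1}^\infty a_j^p\;,\qquad \mu_p=\E[|z_0|^{2p}]\;.
\]
We always assume that $0<A_1<\infty$ and $\PP(z_0\ne0)>0$, and stationary means strictly stationary. The equation is called integrated, or IARCH($\infty$), if $A_1\mu_1=1$. The FIGARCH($p,d,q$) equation is the integrated equation with $\mu_1=1$ and
\begin{equation}\label{eq:figarch}
1-\sum_{j=1}^\infty a_js^j=(1-s)^d\,\frac{\theta(s)}{\phi(s)}\;,\qquad 0<d<1\;.
\end{equation}
Here $\theta$ and $\phi$ are polynomials, $\phi$ has no zero in the closed unit disk, and they are such that $a_j\ge0$ and $a_j\sim cj^{-1-d}$ with $c>0$.

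\citet{KL03} solved the integrated equation for geometrically decaying coefficients. \citet{DRS} proved that a stationary solution of~\eqref{eq:arch} exists if
\begin{equation}\label{eq:DRS}
A_p\mu_p<1\quad\text{for some }p\in(0,1]\;.
\end{equation}
They deduced that FIGARCH($0,d,0$) processes exist for $d$ close to $1$, and asked whether a mild assumption on $z_0$ would be enough for all $d$. \citet{GSS} constructed integrated processes with finite variance, but for the different problem $a_0=0$.

More can be learned from statistical mechanics. The terms of the series that solves~\eqref{eq:arch} are the partition functions of the disordered pinning model, and the integrated case is its annealed critical point. For power-law coefficients and $\log z_0^2$ with exponential moments, \citet{CdH} gave a variational formula for the quenched critical point, and \citet{Mourrat} proved that the series converges strictly inside the delocalized phase. The two critical points differ if $d>1/2$ \citep{DGLT} or $d=1/2$ \citep{GLT,BL}. They coincide if $d<1/2$ and the disorder is weak \citep{Alexander,Toninelli,Lacoin}. Heavy-tailed disorder is treated by \citet{LS}. Thus, under such assumptions on $z_0$, the existence of FIGARCH processes for $d\ge1/2$ and their nonexistence for small $d$ can be read off from that literature, although we have not seen this stated.

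The aim of this paper is to replace~\eqref{eq:DRS} by a condition that is both necessary and sufficient, critical cases included. It involves a single moment exponent, and is stated in Section~\ref{sec:arch}. For power-law coefficients it requires no assumption on the innovation law. Section~\ref{sec:iarch} treats the integrated case. There we describe the domain of existence of FIGARCH processes, and compute it in closed form for a class of innovations. The proofs use none of the results on pinning quoted above. Section~\ref{sec:open} lists the cases that we leave undecided.

\section{A necessary and sufficient condition for the existence of ARCH($\infty$) processes}
\label{sec:arch}

Let $\xi_n=z_{-n}^2$. For $m\le n$ and $k\ge0$, define
\[
Z^{(k)}_{m,n}=\sum_{m=t_0<\dots<t_k=n}\ \prod_{i=1}^ka_{t_i-t_{i-1}}\xi_{t_i}\;,\qquad
Z_{m,n}=\sum_{k\ge0}Z^{(k)}_{m,n}\;,\qquad S_m=\sum_{n\ge m}Z_{m,n}\;.
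\]
We call $(t_0,\dots,t_k)$ a path, and we omit the index $m$ when $m=0$. Thus
\[
Z_0=1\;,\qquad Z_n=\xi_n\sum_{j=1}^na_jZ_{n-j}\quad(n\ge1)\;,
\]
so that $\{Z_n\}$ has the law of the response of the ARCH recursion to a unit impulse. The variable $Z_{m,n}$ depends only on $\xi_{m+1},\dots,\xi_n$ and has the law of $Z_{n-m}$. Moreover,
\begin{equation}\label{eq:super}
Z_n\ge Z_mZ_{m,n}\quad(0\le m\le n)\;,\qquad S_m=1+\sum_{j\ge1}a_j\xi_{m+j}S_{m+j}\;.
\end{equation}
Iterating~\eqref{eq:arch} shows that every solution satisfies $\sigma_0^2\ge a_0S$. Conversely, if $S<\infty$ a.s., then $\sigma_n^2=a_0S_{-n}$ defines a stationary causal solution, which we call canonical. Existence is therefore equivalent to $S<\infty$ a.s. This reduction is classical \citep{KL02}.

Our condition is expressed through the exponent
\begin{equation}\label{eq:gamma}
\gamma=\sup\{p>0:\ \E[Z_n^p]\le1\text{ for all }n\ge1\}\in[0,\infty]\;,
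\end{equation}
with $\sup\emptyset=0$. By~\eqref{eq:super}, $\E[Z_{kn}^p]\ge\E[Z_n^p]^k$. Together with Jensen's inequality and Fatou's lemma, this gives, for $0<p<\infty$,
\begin{equation}\label{eq:equiv}
p\le\gamma\iff\sup_n\E[Z_n^p]\le1\iff\sup_n\E[Z_n^p]<\infty\;.
\end{equation}
We say that the coefficients are essentially decreasing if there exist $C_0\ge1$ and $j_0\ge1$ such that
\begin{equation}\label{eq:R}
a_i\le C_0a_j\quad\text{for all }i\ge j\ge j_0\;.
\end{equation}
This covers finitely supported, ultimately decreasing and regularly varying sequences.

\begin{thm}\label{thm:main}
Assume~\eqref{eq:R} and that $A_p\mu_p<\infty$ for some $p\in(0,1)$. Then~\eqref{eq:arch} has a stationary solution if and only if
\[
A_1\mu_1<1\qquad\text{or}\qquad 0<\gamma\le1\;.
\]
In that case the canonical solution is the only stationary solution. If moreover $A_1\mu_1\ge1$, then $\E[|X_0|^{2p}]$ is finite for $0<p<\gamma$ and infinite for $p>\gamma$.
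\end{thm}

When $A_1\mu_1>1$, most of this holds without either assumption. Let
\[
\kappa=\inf\{p>0:A_p<\infty\}\;,
\]
so that $\kappa=1/(1+d)$ if $a_j=j^{-1-d+o(1)}$.

\begin{thm}\label{thm:super}
Let $A_1\mu_1\in(1,\infty]$, the coefficients and the law of $z_0$ being otherwise arbitrary.
\begin{enumerate}[(a)]
\item If $\gamma>0$, the canonical solution exists and $\PP(\sigma_0^2>x)=O(x^{-\gamma})$.
\item If $\kappa>0$, a stationary solution exists if and only if $\E[Z_n^\kappa]\le1$ for all $n\ge1$.
\end{enumerate}
\end{thm}

The letters $c,C$ denote positive finite constants that may change from line to line. We use some elementary facts on sequences defined by $r_0=1$ and $r_n=\sum_{j=1}^nb_jr_{n-j}$, with $b_j\ge0$. Such a sequence is summable if and only if $\sum_jb_j<1$, and bounded if and only if $\sum_jb_j\le1$. If $\sum_jb_j=1$, then $r_n$ is the probability that a random walk $\{\tau_k\}$ with $\tau_0=0$ and step law $b$ visits $n$. If in addition $\sum_jj^\delta b_j<\infty$ for some $\delta\in(0,1)$, subadditivity and Markov's inequality give
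\begin{equation}\label{eq:renewal}
\E[\tau_k^\delta]\le Ck\;,\qquad \PP(\tau_k>N)\le CkN^{-\delta}\;,\qquad \sum_{n=0}^Nr_n\ge cN^\delta\;.
\end{equation}
Taking $r_n=\E[Z_n]$, we see in particular that
\begin{equation}\label{eq:one}
\gamma\ge1\iff A_1\mu_1\le1\;.
\end{equation}

The proofs rest on the next lemma. Set
\[
M=\sup_nZ_n\;,\qquad T_x=\inf\{n:Z_n>x\}\;,\qquad \|Z\|_q=\Big(\sum_{n\ge0}Z_n^q\Big)^{1/q}\;.
\]
The main point is part (c). Each term $Z_n$ has a chance of producing a large value shortly afterwards, so the whole sum is controlled by the maximum.

\begin{lem}\label{lem:key}
\begin{enumerate}[(a)]
\item If $p\in(0,\gamma]$ is finite, then $\PP(M>x)\le x^{-p}$ for $x\ge1$.
\item If $p>\gamma$, then for each $x\ge2$ there is an integer $\ell(x)\in[1,C\log x]$ such that $\PP(Z_{\ell(x)}\ge x)\ge cx^{-p}$.
\item If $q>\gamma$, then for all $x\ge1$,
\[
\E\Big[\sum_{n<T_x}Z_n^q\Big]\le Cx^q\,\PP(M>x)\;.
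\]
\item If $0<\gamma<q$, then $\PP(\|Z\|_q>x)\le Cx^{-\gamma}$ for $x\ge1$.
\end{enumerate}
The constants do not depend on $x$.
\end{lem}

\begin{proof}
(a) Fix $L\ge1$. Restarting $k$ times at the passage above $x$, and using~\eqref{eq:super} and then a union bound, we get
\[
\PP(T_x\le L)^k\le\PP\Big(\max_{1\le n\le kL}Z_n>x^k\Big)\le kLx^{-kp}\;.
\]
Take $k$-th roots, let $k\to\infty$, and then let $L\to\infty$.

(b) Choose $n$ with $\E[Z_n^p]>1$. Then choose a function $Y$ of $Z_n$, taking a finite number $s$ of values, such that $0\le Y\le Z_n$ and $\E[Y^p]>1$. By~\eqref{eq:super}, $Z_{kn}$ dominates a product $\Pi_k$ of $k$ independent copies of $Y$. This product takes at most $(k+1)^s$ values, and $\E[\Pi_k^p]$ grows exponentially. Hence there exist $k$ and $y$ with $y^p\,\PP(\Pi_k=y)>1$. It follows that $y>1$ and that $\PP(Z_{ikn}\ge y^i)\ge y^{-ip}$ for all $i\ge1$. Take $\ell(x)=kn\lceil\log x/\log y\rceil$ and $c=y^{-p}$.

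(c) Fix $p\in(\gamma,q)$. For $i\ge1$ let $\ell_i=\ell(2^i)\le Ci$ and
\[
E_{n,i}=\{n<T_x,\ 2^{-i}x<Z_n\le2^{1-i}x\}\;.
\]
This event is independent of $\{Z_{n,n+\ell_i}\ge2^i\}$. If both occur, then $n<T_x\le n+\ell_i$. Therefore
\[
c2^{-ip}\sum_{n\ge0}\PP(E_{n,i})\le\sum_{n\ge0}\PP(n<T_x\le n+\ell_i)\le\ell_i\,\PP(M>x)\;.
\]
The expectation in (c) is at most $\sum_i(2^{1-i}x)^q\sum_n\PP(E_{n,i})$. The claim follows since $\sum_ii2^{-i(q-p)}<\infty$.

(d) We have $\PP(\|Z\|_q>x)\le\PP(M>x)+x^{-q}\,\E[\sum_{n<T_x}Z_n^q]$. Apply (c) and (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
By~\eqref{eq:one}, $\gamma<1$. Since $S=\|Z\|_1$, part (a) is Lemma~\ref{lem:key}(d) with $q=1$. It also gives sufficiency in (b).

For necessity, suppose that $\gamma<p<q<\kappa$. The set $J_x=\{j\ge1:a_j\ge1/x\}$ has at least $x^q$ elements for arbitrarily large $x$, since otherwise $A_{q'}$ would be finite for all $q'>q$. Fix $K>0$, and $\eta>0$ with $\PP(\xi_1\ge\eta)>0$. For such an $x$, let $\ell=\ell(Kx/\eta)$ be given by Lemma~\ref{lem:key}(b). Choose at least $x^q/(\ell+1)$ elements $j$ of $J_x$ in one residue class modulo $\ell+1$. The corresponding events
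\[
\{\xi_j\ge\eta,\ Z_{j,j+\ell}\ge Kx/\eta\}
\]
are independent and have probability at least $cx^{-p}$. Each implies $Z_{j+\ell}\ge a_j\xi_jZ_{j,j+\ell}\ge K$. Since $x^{q-p}/\log x\to\infty$, we obtain $\PP(M\ge K)=1$. As $K$ is arbitrary, $S=\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A_1\mu_1<1$, then $\E[S]<\infty$. In all cases, \eqref{eq:equiv} shows that $\E[S^p]=\infty$ for $p>\gamma$. Also, $\mu_p<\infty$ for $p<\gamma$, and the canonical solution satisfies $\E[|X_0|^{2p}]=a_0^p\mu_p\E[S^p]$.

Fix $\epsilon\in(0,1)$ with $A_\epsilon\mu_\epsilon<\infty$. By~\eqref{eq:R}, $a_j=O(j^{-1/\epsilon})$, so $\sum_jj^\delta a_j<\infty$ for some $\delta>0$. Existence and moments in the case $A_1\mu_1=1$ are therefore settled by Theorem~\ref{thm:iarch} below. In view of Theorem~\ref{thm:super}(a), it remains to show that existence implies $\gamma>0$, and to prove uniqueness. Both use the following form of~\eqref{eq:R}:
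\begin{equation}\label{eq:astar}
a_j^*:=\sup_{i\ge j}a_i\le C_0a_j+A_1\mathbf 1_{\{j<j_0\}}\;.
\end{equation}

\emph{Existence implies $\gamma>0$.} Suppose that $S<\infty$ a.s.\ and $\gamma=0$. Fix $x>1$ with $j_0\PP(S>x)<1$. Let $t$ be the first $n$ such that $Z_0+\dots+Z_n>x$, and put $\Sigma=Z_0+\dots+Z_t\le x+Z_t$ on $\{t<\infty\}$. Since $t\le T_x$, Lemma~\ref{lem:key}(c) yields
\[
\E[Z_t^\epsilon;t<\infty]\le\sum_{n\ge1}\E[Z_n^\epsilon;n\le t]\le A_\epsilon\mu_\epsilon\,\E\Big[\sum_{n<t}Z_n^\epsilon\Big]<\infty\;.
\]
Hence $\E[\Sigma^p;t<\infty]\to\PP(S>x)$ as $p\to0$.

Let $S_m^N=\sum_{n=m}^{m+N}Z_{m,n}$. On $\{t=\infty\}$ we have $S_0^N\le x$. On $\{t<\infty\}$, split each path at its first point beyond $t$ and use~\eqref{eq:astar}:
\begin{align*}
S_0^N&\le\Sigma+\sum_{n\le t}Z_n\sum_{j=1}^Na_{t-n+j}\xi_{t+j}S_{t+j}^{N-j}\\
&\le\Sigma\Big(C_0S_t^N+A_1\sum_{1\le j<j_0}\xi_{t+j}S_{t+j}^N\Big)\;.
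\end{align*}
Since $t$ is a stopping time, we get, for $0<p\le\epsilon$,
\[
\E[(S_0^N)^p]\le x^p+\E[\Sigma^p;t<\infty]\,\big(C_0^p+(j_0-1)A_1^p\mu_p\big)\,\E[(S_0^N)^p]\;.
\]
The left-hand side is finite. Its coefficient on the right does not depend on $N$, and has upper limit at most $j_0\PP(S>x)<1$ as $p\to0$. Thus $\E[S^p]<\infty$ for some $p>0$, which contradicts $\gamma=0$.

\emph{Uniqueness.} Let $\{X_n\}$ be any stationary solution. By induction on $t\ge0$,
\[
\sigma_0^2=a_0\sum_{n=0}^tZ_n+R_t\;,\qquad R_t=\sum_{n=0}^tZ_n\sum_{j\ge1}a_{t-n+j}X_{-t-j}^2\;.
\]
Set $G_{t,l}=\sum_{j\ge1}a^*_{l+j}X^2_{-t-j}$. It is finite by~\eqref{eq:astar}, it decreases to $0$ as $l\to\infty$, and its law does not depend on $t$. Hence
\[
R_{2t}\le S\,G_{2t,t}+G_{2t,0}\sum_{n>t}Z_n\longrightarrow0
\]
in probability, and $\sigma_0^2=a_0S$ a.s.
\end{proof}

\noindent\emph{Comments on Theorems~\ref{thm:main} and~\ref{thm:super}.}
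\begin{enumerate}[(i)]
\item For $p\le1$, subadditivity bounds $\E[Z_n^p]$ by the sequence $r_n$ associated with $b_j=\mu_pa_j^p$. Condition~\eqref{eq:DRS} is thus a one-step test for $\gamma\ge p$.
\item Let $\kappa>0$, replace $a_j$ by $\lambda a_j$ for $j\ge1$, and let $\lambda_c$ be the supremum of the $\lambda$ for which a solution exists. The condition of Theorem~\ref{thm:super}(b) is preserved under increasing limits. So if $\lambda_cA_1\mu_1>1$, a solution exists \emph{at} $\lambda_c$. This extends the theorem of \citet{Mourrat} to the quenched critical point, whenever that point differs from the annealed one. By contrast, GARCH equations have no solution when their Lyapunov exponent vanishes \citep{BP}.
\item Lemma~\ref{lem:key}(b) is modelled on the concatenation argument of \citet{JL} for directed polymers. Necessity in Theorem~\ref{thm:super}(b) is a rare-stretch argument in the spirit of \citet{BG}, and the bound on $S_0^N$ is of Hoffmann-J{\o}rgensen type. Uniqueness under monotonicity conditions is due to \citet{KL02,KL07}; the proof is included for completeness.
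\end{enumerate}

\section{IARCH($\infty$) and FIGARCH processes}
\label{sec:iarch}

Let $A_1\mu_1=1$. After a rescaling that leaves $Z_n$ unchanged, we may assume $A_1=\mu_1=1$. By~\eqref{eq:one}, $\gamma\ge1$. The numbers $u_n=\E[Z_n]$ are the Taylor coefficients of $(1-\sum_{j\ge1}a_js^j)^{-1}$. Define
\[
\nu=\inf\Big\{q>0:\sum_nu_n^q<\infty\Big\}\;,\qquad B=\sum_{n\ge1}u_n^2\;,\qquad v=\operatorname{var}(z_0^2)\;.
\]
Each of these may be infinite. If $v=0$, then $S=\sum_nu_n=\infty$ and there is no solution. We assume $v>0$ throughout this section.

\begin{thm}\label{thm:iarch}
Assume that $A_1=\mu_1=1$ and $\sum_jj^\delta a_j<\infty$ for some $\delta\in(0,1)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a stationary solution with $\E[|X_0|^{2p}]<\infty$ for all $p\in(0,1)$.
\item $\gamma=1$.
\item $\gamma<\nu$.
\item For some $k\ge1$, $h_k:=\sum_n\E[Z_n^{(k)}\log Z_n^{(k)}]\in(0,\infty]$.
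\end{enumerate}
If they fail, and if either~\eqref{eq:R} holds or $vB\ne1$, then there is no stationary solution at all.
\end{thm}

\begin{proof}
Let $\zeta_n=\xi_n-1$ and $\hat Z_n=\sum_{j=1}^na_jZ_{n-j}$, so that $Z_n=\hat Z_n+\hat Z_n\zeta_n$ for $n\ge1$. We first note that
\begin{equation}\label{eq:davis}
S<\infty\text{ a.s.}\quad\Longrightarrow\quad\E[\|Z\|_2]=\infty\;.
\end{equation}
Indeed, $W_n=1+\sum_{m=1}^n(Z_m-\hat Z_m)$ is a martingale with mean $1$. If $S<\infty$, it converges to $1+(S-1)-S=0$. By Young's inequality its square function is at most $2\|Z\|_2$. If this were integrable, Davis's inequality would give $\E[\sup_n|W_n|]<\infty$, and the limit would have mean $1$.

\medskip
\emph{(i) implies (ii).} By (i), $\E[S^p]<\infty$ for all $p<1$. If $\gamma>1$, Lemma~\ref{lem:key}(a) gives $\E[M^r]<\infty$ for some $r>1$. By H\"older's inequality,
\[
\E[\|Z\|_2]\le\E[\sqrt{MS}]\le\E[M^r]^{1/(2r)}\,\E[S^{r/(2r-1)}]^{1-1/(2r)}<\infty\;,
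\]
contrary to~\eqref{eq:davis}.

\medskip
\emph{(ii) and (iii) are equivalent.} By~\eqref{eq:renewal} and H\"older's inequality, $\nu\ge1/(1-\delta)>1$. So (ii) implies (iii). Conversely, if $1<\gamma<q<\nu$, then Minkowski's inequality and Lemma~\ref{lem:key}(d) give $\|u\|_q\le\E[\|Z\|_q]<\infty$. This contradicts the definition of $\nu$.

\medskip
\emph{(iv) implies (i).} Put $\Lambda_k(p)=\sum_n\E[(Z_n^{(k)})^p]$, so that $\Lambda_k(1)=1$. For $p\le1$, subadditivity gives $\Lambda_{k+l}(p)\le\Lambda_k(p)\Lambda_l(p)$. By H\"older's inequality, $\Lambda_1(p)=A_p\mu_p$ is finite for $1/(1+\delta)<p\le1$. In particular, $h_k$ is well defined in $(-\infty,\infty]$. As $p\uparrow1$, $(y-y^p)/(1-p)$ increases to $y\log y$, and so
\[
\frac{1-\Lambda_k(p)}{1-p}\uparrow h_k\;.
\]
If $h_k>0$, then $\Lambda_k(p)<1$ for all $p<1$ close to $1$. For these $p$, $\E[S^p]\le\sum_{l\ge0}\Lambda_l(p)<\infty$.

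\medskip
\emph{(ii) implies (iv).} Let $\{\tau_i\}$ be a random walk from $0$ with step law $\{a_j\}_{j\ge1}$, independent of $\xi$. Let $k$ be large and set
\[
V=\sum_nZ_n^{(2k)}=\E\Big[\prod_{i=1}^{2k}\xi_{\tau_i}\,\Big|\,\xi\Big]\;.
\]
The log-sum inequality with the weights $1/(n(n+1))$, followed by Jensen's inequality and~\eqref{eq:renewal}, gives
\begin{equation}\label{eq:logsum}
h_{2k}\ge\E[V\log V]-2\,\E[\log(1+\tau_{2k})]\ge\E[V\log V]-C\log k\;.
\end{equation}

By~\eqref{eq:renewal}, there is an integer $N\le Ck^{1/\delta}$ with $\PP(\tau_k\le N)\ge1/2$. The numbers $w_n=\PP(n\in\{\tau_1,\dots,\tau_k\})$ then satisfy $\sum_{n=1}^Nw_n\ge k/2$. Apply Lemma~\ref{lem:key}(b) with $p=1+\delta/2>\gamma$, and let $\ell=\ell(e^2N)$. For large $k$ we have $\ell\le C\log k\le k$. Discard the $n$ with $w_n<1/N$, and keep the best residue class modulo $\ell$. This leaves a set $I\subset\{1,\dots,N\}$ such that the blocks $(n,n+\ell]$, $n\in I$, are disjoint and
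\[
w_n\ge1/N\quad(n\in I)\;,\qquad \sum_{n\in I}w_n\ge\frac{k/2-1}{\ell}\;.
\]

For $n\in I$, let $V_n=\E[V\mid\xi_{n+1},\dots,\xi_{n+\ell}]$. It is obtained from $V$ by replacing all the other $\xi_m$ by $1$. Keep only the walks that visit $n$ within $k$ steps and later visit $n+\ell$. They reach $n+\ell$ within $k+\ell\le2k$ steps, so
\[
V_n\ge w_nZ_{n,n+\ell}\;.
\]
The function $\psi(y)=y\log y-y+1$ is nonnegative, and $\psi(y)\ge y$ for $y\ge e^2$. Since $\E[V_n]=1$,
\[
\E[V_n\log V_n]=\E[\psi(V_n)]\ge e^2Nw_n\,\PP(Z_\ell\ge e^2N)\ge cw_nN^{-\delta/2}\;.
\]
The relative entropy of a probability measure with respect to a product measure is at least the sum of the relative entropies of its marginals on disjoint blocks. Applying this to the density $V$, we obtain
\[
\E[V\log V]\ge\sum_{n\in I}\E[V_n\log V_n]\ge c\,\frac{\sqrt k}{\log k}\;.
\]
By~\eqref{eq:logsum}, $h_{2k}>0$ for large $k$.

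\medskip
\emph{Nonexistence when $\gamma>1$ and $vB\ne1$.} Solving the convolution equation $Z_n=\hat Z_n+\hat Z_n\zeta_n$ gives
\begin{equation}\label{eq:duhamel}
\hat Z_n=u_n+\sum_{m=1}^{n-1}u_{n-m}\hat Z_m\zeta_m\;,\qquad n\ge1\;.
\end{equation}
If $v<\infty$, the terms are orthogonal. So $r_0=1$ and $r_n=v\,\E[\hat Z_n^2]$ satisfy
\begin{equation}\label{eq:second}
r_n=\sum_{j=1}^nvu_j^2\,r_{n-j}\;.
\end{equation}
By~\eqref{eq:equiv}, it follows that
\begin{equation}\label{eq:two}
\gamma\ge2\iff vB\le1\;,
\end{equation}
which also holds when $v=\infty$. If $vB>1$, then $1<\gamma<2$, and $\E[\|Z\|_2]<\infty$ by Lemma~\ref{lem:key}(d). If $vB<1$, then $\E[\|Z\|_2^2]<\infty$ by~\eqref{eq:second}. In both cases~\eqref{eq:davis} rules out a solution.

\medskip
\emph{Nonexistence when $vB=1$ and~\eqref{eq:R} holds.} Suppose that $S<\infty$ a.s. Let $U_N=\sum_{n<N}u_n$, which tends to infinity. For large $N$, choose $\lambda\in(0,1)$ such that $G:=1/(1-\lambda)=U_N/2$. A superscript $\lambda$ will refer to the coefficients $\lambda a_j$; thus $\sum_nu_n^\lambda=G$. Consider
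\[
Q_N=\frac1N\sum_{j=N+1}^{2N}\xi_jS_j^\lambda\;,\qquad\E[Q_N]=G\;.
\]
Write $\xi=1+\zeta$ in each path weight. For $n_1<\dots<n_r$, the coefficient of $\zeta_{n_1}\cdots\zeta_{n_r}$ in $Q_N$ is
\[
(\pi*u^\lambda)_{n_1}\,u^\lambda_{n_2-n_1}\cdots u^\lambda_{n_r-n_{r-1}}\,G\;,
\]
where $\pi$ is the uniform law on $\{N+1,\dots,2N\}$. The expansion is finite after conditioning on finitely many $\xi_n$. Orthogonality and martingale convergence therefore give
\[
\frac{\operatorname{var}(Q_N)}{G^2}=\frac{v\|\pi*u^\lambda\|_2^2}{1-vB^\lambda}=\frac{\|\pi*u^\lambda\|_2^2}{B-B^\lambda}\;.
\]
By Young's inequality, $\|\pi*u^\lambda\|_2^2\le G^2/N$. On the other hand, since $0\le u^\lambda_n\le u_n$,
\[
B-B^\lambda\ge\sum_{n<N}(u_n-u_n^\lambda)^2\ge\frac{(U_N-G)^2}{N}=\frac{G^2}N\;.
\]
So $\operatorname{var}(Q_N)\le G^2$, and $\PP(Q_N\ge U_N/4)\ge1/8$ by the Paley--Zygmund inequality. But~\eqref{eq:R} and~\eqref{eq:super} show that
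\[
C_0^{-1}Na_{2N}Q_N\le\sum_{j>N}a_j\xi_jS_j\longrightarrow0\quad\text{a.s.}
\]
Hence $Na_{2N}U_N\to0$.

We show that this is impossible. Let $H(N)=\sum_{j\ge1}a_j\min(j,N)$. Wald's identity for the walk with steps truncated at $N$ gives $U_NH(N)\ge N$. Thus $N^2a_{2N}=o(H(N))$. Put $x_i=H(2^i)$. The function $\min(j,4N)-3\min(j,2N)+2\min(j,N)$ vanishes unless $N<j<4N$, and is $O(N)$. So, by~\eqref{eq:R},
\[
x_{i+2}-3x_{i+1}+2x_i=O(4^ia_{2^i})=o(x_i)\;.
\]
By Poincar\'e's theorem on linear recurrences with convergent coefficients, $x_{i+1}/x_i$ tends to one of the characteristic roots $1$ and $2$. The limit $2$ is excluded by $H(N)\le CN^{1-\delta}$. The limit $1$ is excluded by $H(N)\ge N/U_N\ge\sqrt{N/(1+B)}$.
\end{proof}

\noindent\emph{Comments on Theorem~\ref{thm:iarch}.}
\begin{enumerate}[(i)]
\item We have $h_1=\sum_{j\ge1}a_j\log a_j+\E[z_0^2\log z_0^2]$, and $h_1>0$ is the condition of \citet{DRS} for integrated equations. Their condition thus becomes necessary once it may be applied to an iterate of the equation. Related finite-size criteria appear in \citet{DGLT}.
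\item If $B=\infty$, then $\gamma<2\le\nu$ by~\eqref{eq:two}. Hence a solution exists for every law of $z_0$ with $v>0$ if and only if $B=\infty$. This is the criterion of \citet{BL}, here without regular variation and without exponential moments.
\item The proof that (ii) implies (iv) is an entropy version of an idea of \citet{JL}: short stretches with a large partition function distinguish the size-biased environment from the original one. The martingale $W_n$ was used for the pinning model by \citet{Lacoin}.
\end{enumerate}

For FIGARCH equations the exponent $\nu$ is explicit.

\begin{cor}\label{cor:figarch}
Let $\mu_1=1$ and $v>0$. The FIGARCH($p,d,q$) equation has a stationary solution if and only if
\begin{equation}\label{eq:crit}
\E\big[Z_n^{1/(1-d)}\big]>1\quad\text{for some }n\ge1\;.
\end{equation}
The solution is then unique and causal, and has finite absolute moments of all orders in $(0,2)$. Condition~\eqref{eq:crit} always holds if $d\ge1/2$. If $d<1/2$, then $B<\infty$, and the condition fails when $vB\le1$.
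\end{cor}

\begin{proof}
Since $a_j\sim cj^{-1-d}$, the assumptions of Theorems~\ref{thm:main} and~\ref{thm:iarch} hold. For the same reason, $\theta(1)\neq0$, and $\sum_{j\ge1}a_js^j\ne1$ for $|s|\le1$, $s\ne1$. So $\theta$ has no zero in the closed unit disk, and the coefficients of $(1-s)^{-d}\phi(s)/\theta(s)$ satisfy $u_n\sim c'n^{d-1}$ with $c'>0$. Thus $\nu=1/(1-d)$, and $B=\infty$ if and only if $d\ge1/2$. Apply the two theorems together with~\eqref{eq:equiv} and~\eqref{eq:two}.
\end{proof}

Consider now the FIGARCH($0,d,0$) equation, for which
\[
u_n=u_n(d)=\frac{\Gamma(n+d)}{\Gamma(d)\,n!}\;.
\]
For $d<1/2$, Gauss's summation formula gives $B=\Gamma(1-2d)/\Gamma(1-d)^2-1$, which increases from $0$ to $\infty$. If $v<\infty$, let $d_2\in(0,1/2)$ be the root of $vB=1$, that is, of
\begin{equation}\label{eq:d2}
\frac{\Gamma(1-d)^2}{\Gamma(1-2d)}=1-\frac1{\E[z_0^4]}\;.
\end{equation}
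If $v=\infty$, put $d_2=0$.

\begin{thm}\label{thm:threshold}
Let $\mu_1=1$ and $v>0$.
\begin{enumerate}[(a)]
\item There is $d_c\in[d_2,1/2)$ such that the FIGARCH($0,d,0$) equation has a stationary solution if and only if $d>d_c$.
\item We have $d_c>0$ if and only if $\E[|z_0|^{2+\eta}]<\infty$ for some $\eta>0$.
\item There is an absolute constant $\epsilon_0>0$ such that $d_c=d_2$ whenever $\E[|z_0^2-1|^3]\le\epsilon_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $d<d'$. The sequence $u_n(d)/u_n(d')$ starts from $1$, and the ratio $(n+d)/(n+d')$ of its consecutive terms increases to $1$. By Kaluza's theorem, such a bounded log-convex sequence is a renewal sequence. In other words, $u_n(d)/u_n(d')=\PP(n\in\rho)$ for some possibly terminating renewal set $\rho$, which we take independent of $\xi$. Iterating~\eqref{eq:duhamel} gives
\[
\hat Z_n=u_n+\sum_{r\ge1}\ \sum_{0<n_1<\dots<n_r<n}u_{n_1}u_{n_2-n_1}\cdots u_{n-n_r}\,\zeta_{n_1}\cdots\zeta_{n_r}\;.
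\]
Comparing coefficients, we see that $\hat Z_n(d)$ is the average over $\rho$ of
\[
\mathbf 1_{\{n\in\rho\}}\,\E[\hat Z_n(d')\mid\xi_m,\ m\in\rho]\;.
\]
By Jensen's inequality,
\begin{equation}\label{eq:mono}
\E[Z_n(d)^p]\le\E[Z_n(d')^p]\;,\qquad p\ge1\;.
\end{equation}
Hence $\gamma$ is a nonincreasing function of $d$, and existence at $d$ implies existence at $d'$. By Fatou's lemma, the set of $d$ satisfying~\eqref{eq:crit} is open. By Corollary~\ref{cor:figarch}, it contains $1/2$ and no $d\le d_2$. This proves (a).

(b) If $\mu_p=\infty$ for all $p>1$, then $\gamma=1$ for every $d$, so $d_c=0$. Suppose instead that $\mu_p<\infty$ for some $p\in(1,2]$. The von Bahr--Esseen inequality states that $\E[|\sum_iD_i|^p]\le2\sum_i\E[|D_i|^p]$ for martingale differences $D_i$. Applied to~\eqref{eq:duhamel}, it gives
\[
\E[\hat Z_n^p]\le2u_n^p+4\,\E[|\zeta_1|^p]\sum_{m=1}^{n-1}u_{n-m}^p\,\E[\hat Z_m^p]\;.
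\]
By dominated convergence, $\sum_{n\ge1}u_n(d)^p\to0$ as $d\to0$. For small $d$ the sequence $\E[\hat Z_n^p]$ is therefore bounded. Then $\gamma\ge p>1$, and there is no solution.

(c) Take $d=d_2$ and set $g=1-2d$. We first prove that, if $\epsilon_0$ is small enough,
\begin{equation}\label{eq:third}
\sum_{n\ge1}\E[\hat Z_n^3]<\infty\;.
\end{equation}
In the proof of~\eqref{eq:third} all constants are absolute. Since $v\le\epsilon_0^{2/3}$, we may assume $d\ge0.45$. Then $c(1+n)^{d-1}\le u_n\le C(1+n)^{d-1}$, and $1=vB\le Cv/g$.

For $1\le l\le n$, define
\[
Y_{l,n}=\E[\hat Z_n\mid\xi_1,\dots,\xi_{l-1}]\;,\qquad F(l,n)=\E[\hat Z_l^2\,Y_{l,n}]\ge0\;.
\]
By~\eqref{eq:duhamel}, $Y_{1,n}=u_n$, $Y_{n,n}=\hat Z_n$, and $Y_{m+1,n}=Y_{m,n}+u_{n-m}\hat Z_m\zeta_m$ for $m<n$. Summing the increments of $m\mapsto\E[Y_{m,l}^2Y_{m,n}]$ yields
\begin{multline*}
F(l,n)=u_l^2u_n+\sum_{m=1}^{l-1}\Big\{vu_{l-m}^2F(m,n)+2vu_{l-m}u_{n-m}F(m,l)\\
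+\E[\zeta_1^3]\,u_{l-m}^2u_{n-m}F(m,m)\Big\}\;.
\end{multline*}
For integers $x\ge0$, let $f_L(x)=\sum_{l=1}^LF(l,l+x)$. Then $f_0=0$ and
\begin{multline}\label{eq:f}
f_{L+1}(x)\le\big(1+\epsilon_0f_L(0)\big)\sum_{j\ge1}u_j^2u_{j+x}\\
+v\sum_{j\ge1}u_j^2f_L(x+j)+2v\sum_{j\ge1}u_ju_{j+x}f_L(j)\;.
\end{multline}

Write $y=1+x$ and $\varphi(x)=y^{-1/4}$. The weights $vu_j^2$, $j\ge1$, sum to $1$, and those with $j\ge y$ sum to at least $c(v/g)y^{-g}\ge cy^{-g}$. Since $\varphi$ is decreasing and $\varphi(x+j)\le2^{-1/4}\varphi(x)$ for $j\ge y$,
\[
v\sum_{j\ge1}u_j^2\varphi(x+j)\le\varphi(x)-c_1y^{-g}\varphi(x)\;.
\]
Next,
\[
\sum_{j\ge1}u_ju_{j+x}\varphi(j)\le Cy^{d-1}\sum_{1\le j\le y}j^{d-5/4}+C\sum_{j>y}j^{2d-9/4}\le Cy^{-g}\varphi(x)\;.
\]
The same bound holds for $\sum_{j\ge1}u_j^2u_{j+x}$, because $u_j\le C\varphi(j)$. If $f_L\le K\varphi$, then~\eqref{eq:f} gives
\[
f_{L+1}(x)\le K\varphi(x)+\big\{C_1(1+\epsilon_0K+vK)-c_1K\big\}\,y^{-g}\varphi(x)\;.
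\]
Choose $K=2C_1/c_1$, and $\epsilon_0$ so small that $C_1(\epsilon_0+\epsilon_0^{2/3})\le c_1/2$. The term in braces is then nonpositive, so $f_L\le K\varphi$ for all $L$. Taking $x=0$ proves~\eqref{eq:third}.

Now suppose that there is no solution for some $d'>d=d_2$. By Theorem~\ref{thm:iarch} and~\eqref{eq:two}, the exponent $\gamma'$ associated with $d'$ lies in $(1,2)$. Let $1<p<\gamma'<q$. By~\eqref{eq:mono}, H\"older's inequality and Lemma~\ref{lem:key}(d),
\[
\sum_{n=1}^N\E[Z_n(d)^p]\le N^{1-p/q}\,\E\big[\|Z(d')\|_q^p\big]=O(N^{1-p/q})\;.
\]
The ratio $p/q$ can be taken arbitrarily close to $1$. Since $Z_n^2\le Z_n^p+Z_n^3$, we deduce from~\eqref{eq:third} that
\[
\sum_{n=1}^N\E[Z_n(d)^2]=O(N^\eta)\quad\text{for every }\eta>0\;.
\]
But at $d=d_2$ the weights $vu_j^2$ in~\eqref{eq:second} form a probability law with a finite moment of order $g/2$. By~\eqref{eq:renewal}, the same sum is at least $cN^{g/2}$ for large $N$. This contradiction shows that $d_c=d_2$.
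\end{proof}

\noindent\emph{Remark.}
For Gaussian innovations, \eqref{eq:d2} gives $d_2\approx0.34$. The threshold therefore lies between this value and $1/2$, whereas~\eqref{eq:DRS} requires $d$ to exceed about $0.86$. In particular, the question of \citet{DRS} recalled in the introduction has a negative answer. The inequality $d<d_2$ is the condition under which \citet{GSS} solve the equation with $a_0=0$ and finite fourth moment. In the setting of (c), their domain of existence and ours are complementary, apart from the point $d_2$. In the language of pinning, (c) says that the $L^2$ threshold is the exact threshold for disorder relevance, at exponents strictly below $1/2$. For the related directed polymer model, \citet{JL} report such a coincidence in marginal cases and expect it to fail otherwise.

\section{Open problems}
\label{sec:open}

The results above decide existence for all FIGARCH equations, but not for every equation of the form~\eqref{eq:arch}.
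\begin{enumerate}[(i)]
\item Can~\eqref{eq:R} be removed from Theorem~\ref{thm:main}? Besides uniqueness, three cases are at stake: $A_1\mu_1>1$ with $\kappa=\gamma=0$; integrated equations with $vB=1$; and integrated equations with $\sum_jj^\delta a_j=\infty$ for every $\delta>0$. The first and the last also remain open under~\eqref{eq:R} when $A_p\mu_p=\infty$ for all $p<1$.
\item We do not know the value of $d_c$ for Gaussian innovations. The identity $d_c=d_2$ cannot hold for all laws: by Theorem~\ref{thm:threshold}(b), it fails if $z_0$ has an infinite fourth moment and a finite moment of some order larger than $2$. Condition~\eqref{eq:crit} provides upper bounds that converge to $d_c$, but we have no rate of convergence.
\item Theorem~\ref{thm:main} identifies the critical moment of $X_0^2$, but not the precise form of its tail. The conjecture of \citet{DRS} that this tail is regularly varying with index $-1$ in the FIGARCH case is not settled here.
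\end{enumerate}

\end{document}
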